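\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The $SL_3$-trace equivalence problem for positive words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive word in a free group $F$. We prove that the trace of $u$ on $SL_3(\C)$ determines its conjugacy class in $F$, provided that $u$ does not take scalar values along a hypersurface of tuples of $2$ by $2$ matrices. This condition can be decided by computing one polynomial gcd, and it holds for almost all positive words. The dimension $3$ is optimal. The proof extracts the fourth order correlations of the lattice path of $u$ from $3$ by $3$ matrices, and shows that these correlations determine the path. We also obtain a corresponding result for arbitrary words and $SL_6(\C)$.
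\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $F$ is the free group with basis $x_1,\dots,x_r$, and all matrices are complex. For $u\in F$ and a tuple of invertible matrices $X=(X_1,\dots,X_r)$, we write $u(X)$ for the value of $u$ at $X$. A {\bf positive word} is a non-empty product of the letters $x_1,\dots,x_r$, without inverses. Two elements $u,v\in F$ are {\bf $n$-equivalent} if $\tr u(X)=\tr v(X)$ for all $X\in SL_n(\C)^r$. Conjugate elements are $n$-equivalent, and $(n+1)$-equivalence implies $n$-equivalence.

Horowitz constructed arbitrarily large families of pairwise non-conjugate $2$-equivalent elements \cite{Ho}; see \cite{KLSS} for the related geometry. It is a long-standing question whether there are non-conjugate $n$-equivalent elements for $n\geq 3$. Lawton, Louder and McReynolds studied this question in \cite{LLM}. They expected such pairs to exist, conjectured that the search can be restricted to positive words, and reported that a computer search for $n=3$ found no pair of length at most $20$. They also expected that a word is not $3$-equivalent to its reverse unless the two are conjugate. The trace functions of distinct conjugacy classes do satisfy linear relations for each fixed $n$, see \cite{DK}, so the question cannot be answered by proving linear independence.

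We treat the case $n=3$ for positive words. We call a positive word $u$ {\bf exceptional} if the set
$$\{X\in M_2(\C)^r\mid u(X)\text{ is a scalar matrix}\}$$
contains a hypersurface. This set is defined by three equations, so its expected codimension is three.

\begin{theorem}\label{main}
Let $u$ be a positive power of a non-exceptional positive word, and let $n\geq 3$. Then every element of $F$ which is $n$-equivalent to $u$ is conjugate to $u$.
\end{theorem}

In particular, such a word is $3$-equivalent to its reverse only if it is conjugate to its reverse. The hypothesis holds for most words.

\begin{theorem}\label{density}
Fix $r\geq 2$ and $\epsilon>0$. The proportion of exceptional words among the positive words of length $L$ is $O(L^{-1/2+\epsilon})$.
\end{theorem}

The bound $n\geq 3$ in Theorem \ref{main} is optimal. The non-conjugate words $babbaa$ and $abaabb$ are $2$-equivalent \cite{LLM}, and they are not exceptional by Corollary \ref{prime}.

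The proof of Theorem \ref{main} has two steps. A positive word defines a closed lattice path, and the expansion of its trace around diagonal matrices gives correlations of this path. Three diagonal entries lead naturally to correlations of order three, and these do not determine the path (Remark \ref{order3}). In the first step we reach order four without enlarging the matrices. We approach a diagonal tuple through non-diagonal unitary tuples for which an eigenline of $u$ stays away from both coordinate axes.

In the second step we show that the correlations of order four determine the path. This is a reconstruction problem for subsets of a cyclic group. Gr\"unbaum and Moore used Fourier analysis and Galois conjugation to show that correlations of order at most six determine a rational valued function on a finite cyclic group up to translation \cite{GM}. For subsets, see also Radcliffe and Scott \cite{RS}, Keleti and Kolountzakis \cite{KK}, and Pebody \cite{Pe}, who settled the groups of odd order. We need order four for groups of arbitrary order. We prove this in Proposition \ref{reconstruct} by combining the method of \cite{GM} with a congruence modulo $2$.

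Theorem \ref{main} also gives a result for words with inverses. For a non-empty cyclically reduced word $w\in F$, let $\widehat w$ be the positive word in $2r$ letters obtained by regarding each $x_a^{-1}$ as a new letter.

\begin{theorem}\label{six}
Suppose $\widehat w$ is a positive power of a non-exceptional word, and let $n\geq 6$. Then every element of $F$ which is $n$-equivalent to $w$ is conjugate to $w$.
\end{theorem}

These results do not settle the whole $SL_3$ problem, even for positive words. There are exceptional words which are not proper powers, and our argument does not cover them (Remark \ref{limit}). What we prove is that any positive counterexample must be a power of such a word.

\section{Preliminaries}

In this section we collect some elementary facts about trace equivalence, attach a lattice path to a positive word, and give criteria for a word to be non-exceptional.

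\subsection{Conventions}
We use $p(u)\in\Z^r$ for the vector of exponent sums of $u\in F$, and $\varepsilon_1,\dots,\varepsilon_r$ for the standard basis of $\Z^r$. For $\theta\in(\C^*)^r$ and $m\in\Z^r$, we put $\theta^m=\prod_a\theta_a^{m_a}$. The standard basis of $\C^2$ is $e_1,e_2$, and $E_{ij}$ denotes a matrix unit. The unit circle is $S^1$.

\subsection{Trace equivalence}

\begin{lemma}\label{GL}
Let $n\geq3$, and let $u,v$ be $n$-equivalent. Then $p(u)=p(v)$, and $\tr u(X)=\tr v(X)$ for all $X\in GL_n(\C)^r$. Moreover $u(X)$ and $v(X)$ have the same characteristic polynomial for all $X\in GL_3(\C)^r$.
\end{lemma}

\begin{proof}
Put $p=p(u)$ and $p'=p(v)$. Taking $X_a=\diag(\theta_a,\psi_a,\theta_a^{-1}\psi_a^{-1},1,\dots,1)$ gives
$$\theta^p+\psi^p+(\theta\psi)^{-p}=\theta^{p'}+\psi^{p'}+(\theta\psi)^{-p'}.$$
So $(p,0)$ is one of $(p',0)$, $(0,p')$, $(-p',-p')$, and in each case $p=p'$. Multiplying the $X_a$ by scalars now gives the equality of traces on $GL_n(\C)^r$, and hence on $GL_3(\C)^r$.

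For $X\in GL_3(\C)^r$, the determinants of $u(X)$ and $v(X)$ agree because $p=p'$. Replacing each $X_a$ by its inverse transpose gives $\tr u(X)^{-1}=\tr v(X)^{-1}$. The trace, the determinant and the trace of the inverse determine the characteristic polynomial of a $3$ by $3$ matrix.
\end{proof}

The equality of lengths in the next lemma goes back to Horowitz \cite{Ho}.

\begin{lemma}\label{double}
Let $u,v$ be non-empty cyclically reduced words with the same trace on $GL_{2k}(\C)^r$. Then $u$ and $v$ have the same length, and $\widehat u,\widehat v$ have the same trace on $GL_k(\C)^{2r}$.
\end{lemma}

\begin{proof}
Choose $2r$ distinct lines $\ell_y\subset\C^2$, indexed by the letters $y\in\{x_a^{\pm1}\}$. Let $Q_y$ be the projection onto $\ell_y$ along $\ell_{y^{-1}}$. Then $Q_yQ_z=0$ only if $z=y^{-1}$. Since these projections have rank one, the number $\kappa_u=\tr\widehat u(Q)$ is nonzero, and so is $\kappa_v=\tr\widehat v(Q)$.

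Take any matrices $A_y\in GL_k(\C)$ and any $T\in\C^*$, and put
$$X_y=T\,Q_y\otimes A_y+T^{-1}Q_{y^{-1}}\otimes (A_{y^{-1}})^{-1}.$$
Then $X_{y^{-1}}=X_y^{-1}$, so these matrices define a representation of $F$. If $u$ has length $L$, the trace of $u$ in this representation is a Laurent polynomial in $T$ of the form
$$T^{L}\kappa_u\tr\widehat u(A)+\text{lower powers of }T.$$
Taking all $A_y=I$, we see that $v$ has length $L$ and that $\kappa_u=\kappa_v$. Taking arbitrary $A_y$ finishes the proof.
\end{proof}

\begin{corollary}\label{positive}
If $u$ is a positive word and $v$ is $3$-equivalent to $u$, then $v$ is conjugate to a positive word.
\end{corollary}

\begin{proof}
We may assume that $v$ is cyclically reduced. By Lemma \ref{GL}, we have $p(v)=p(u)\neq0$, and the traces agree on $GL_2(\C)^r$. By Lemma \ref{double}, the length of $v$ equals the length of $u$, which is the sum of the coordinates of $p(v)$. So $v$ contains no inverse letter.
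\end{proof}

\subsection{The lattice path of a positive word}\label{path}
Let $u=x_{u_1}\cdots x_{u_L}$ be a positive word. Put $p=p(u)$ and $p_j=\varepsilon_{u_1}+\dots+\varepsilon_{u_{j-1}}$. Let $g$ be the greatest common divisor of the coordinates of $p$, and define
$$\Lambda=\Z^r/\Z p\simeq \Z^{r-1}\times\Z/g,\qquad \Gamma=\{\theta\in(S^1)^r\mid\theta^p=1\}.$$
Then $\Gamma$ is the character group of $\Lambda$. The sum of the coordinates defines a homomorphism $\Lambda\to\Z/L$ which sends $p_j$ to $j-1$. In particular $p_1,\dots,p_L$ are distinct in $\Lambda$. For $1\leq a\leq r$ and $\theta\in\Gamma$, define
$$C_a(u)=\{p_j\mid u_j=a\}\subset\Lambda,\qquad S_u^a(\theta)=\sum_{c\in C_a(u)}\theta^c .$$
Note that $S_u^a(\theta^{-1})=\overline{S_u^a(\theta)}$.

\begin{lemma}\label{read}
(a) Let $u,v$ be positive words with $p(u)=p(v)$. If there is $m\in\Lambda$ with $C_a(v)=C_a(u)+m$ for all $a$, then $v$ is a cyclic permutation of $u$.

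(b) Let $k$ divide $g$. If every $C_a(u)$ is invariant under translation by $p/k$, then $u$ is the $k$-th power of a positive word.
\end{lemma}

\begin{proof}
Start at a point of $\bigcup_aC_a(u)$. Whenever the current point lies in $C_a(u)$, write down $x_a$ and add $\varepsilon_a$. If we start at $p_j$, then $L$ steps produce the cyclic permutation of $u$ beginning at its $j$-th letter. This procedure commutes with translations, which proves (a). In (b), it shows that $u$ is unchanged by the cyclic shift by $L/k$ places.
\end{proof}

\subsection{Exceptional words}
Write $U=u(X)$ for $X\in M_2(\C)^r$. The polynomials
\begin{equation}\label{three}
U_{12},\qquad U_{21},\qquad U_{11}-U_{22}
\end{equation}
are homogeneous of degree $L$, and $u$ is exceptional if and only if they have a non-constant common factor. Such a factor is homogeneous.

For $\eta\in\Gamma$, we use $X^\eta$ to denote the tuple with $X^\eta_a=\diag(\eta_a,1)$. Thus $u(X^\eta)=I$. The components of $\Gamma$ are the sets
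$$\Gamma_\zeta=\{\theta\in\Gamma\mid\theta^{p/g}=\zeta\},\qquad \zeta^g=1.$$

\begin{lemma}\label{criterion}
If $u$ is exceptional, then there is a $g$-th root of unity $\zeta\neq1$ such that all the functions $S_u^a$ vanish on $\Gamma_\zeta$. They then vanish on $\Gamma_{\zeta'}$ for every $\zeta'$ of the same order as $\zeta$.
\end{lemma}

\begin{proof}
Let $h$ be a non-constant common factor of \eqref{three}. Its restriction to the tuples $X_a=\diag(\theta_a,\psi_a)$ is homogeneous of positive degree and divides
$$\theta^p-\psi^p=\prod_{\zeta^g=1}(\theta^{p/g}-\zeta\psi^{p/g}).$$
The factors on the right are irreducible. So there is $\zeta$ such that $h(X^\eta)=0$ for all $\eta\in\Gamma_\zeta$.

At such a point the differentials of the polynomials \eqref{three} are multiples of $dh$. Along the curve $X_a=\diag(z\eta_a,1)$ we have $U_{11}-U_{22}=z^L-1$ and $U_{12}=0$. Hence $dU_{12}=0$ at $X^\eta$. The derivative of $U_{12}$ along the deformation $X_a\mapsto(I+sE_{12})X_a$ of the single matrix $X_a$ is $S_u^a(\eta)$. Thus $S_u^a=0$ on $\Gamma_\zeta$. We have $\zeta\neq1$ because $\sum_aS_u^a(1)=L$.

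Put $q=p/g$. The functions $\theta^c$, with $c$ running over representatives of $\Lambda/\Z q$, are linearly independent on $\Gamma_\zeta$. So $S_u^a$ vanishes on $\Gamma_\zeta$ if and only if
\begin{equation}\label{cyclo}
\sum_{k\in\Z/g,\ c+kq\in C_a(u)}\zeta^k=0\qquad\text{for all }c\in\Lambda.
\end{equation}
These equations are preserved by Galois conjugation of $\zeta$.
\end{proof}

\begin{corollary}\label{prime}
If $u$ is not a proper power and $g$ is $1$ or a prime, then $u$ is not exceptional.
\end{corollary}

\begin{proof}
The case $g=1$ is immediate from Lemma \ref{criterion}. If $g$ is prime, a sum of distinct $g$-th roots of unity vanishes only if it contains all of them or none of them. So \eqref{cyclo} would make every $C_a(u)$ invariant under $p/g$, contrary to Lemma \ref{read}(b).
\end{proof}

The next criterion does not involve $g$ or the functions $S_u^a$.

\begin{lemma}
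Suppose there are $c_1,\dots,c_r\in\C$ such that, for
$$X_a(z)=\begin{pmatrix}z-c_a&-1\\1&0\end{pmatrix},$$
the two off-diagonal entries of $u(X(z))$ are coprime in $\C[z]$. Then $u$ is not exceptional.
\end{lemma}

\begin{proof}
Let $h$ be a common factor of \eqref{three} of degree $m\geq1$. We have $h(E_{11},\dots,E_{11})\neq0$, because $U_{11}-U_{22}=1$ at this point. So $h(X(z))$ has degree $m$ in $z$, and it divides both off-diagonal entries.
\end{proof}

\section{Fourth order correlations from $3$ by $3$ matrices}\label{sec3}

In this section $u$ and $v$ are $3$-equivalent positive words. By Lemma \ref{GL} they have the same exponent vector $p$, so they define the same groups $\Lambda$ and $\Gamma$. Our goal is the following statement.

\begin{proposition}\label{fourth}
Suppose $u$ is not exceptional. Then
$$\prod_{i=1}^4S_u^{a_i}(\theta_i)=\prod_{i=1}^4S_v^{a_i}(\theta_i)$$
for all $a_1,\dots,a_4\in\{1,\dots,r\}$ and all $\theta_1,\dots,\theta_4\in\Gamma$ with $\theta_1\theta_2\theta_3\theta_4=1$.
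\end{proposition}

\subsection{An identity at reducible representations}
Let $X\in U(2)^r$ and $\varphi\in\Gamma$. Fix indices $\alpha,\beta\in\{1,\dots,r\}$ and column vectors $\xi,\xi'\in\C^2$. Put $W_j=X_{u_1}\cdots X_{u_{j-1}}$, and define a column vector and a row vector by
\begin{equation}\label{bc}
b_u=\sum_{u_j=\alpha}\varphi^{-p_j}W_j\,\xi,\qquad c_u=\sum_{u_j=\beta}\varphi^{p_j}(\xi')^TW_j^{-1}.
\end{equation}
Define $b_v$ and $c_v$ in the same way, using the prefixes of $v$.

By Lemma \ref{GL}, the matrices $u(X)$ and $v(X)$ have the same eigenvalues. We call $X$ {\bf admissible} if these eigenvalues are $1$ and $\omega$ with $\omega\neq1$. In this case $P_u$ and $P_v$ denote the orthogonal projections onto the fixed lines of $u(X)$ and $v(X)$.

\begin{lemma}\label{identity}
If $X$ is admissible, then $c_uP_ub_u=c_vP_vb_v$.
\end{lemma}

\begin{proof}
Consider the $3$ by $3$ matrices
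$$Y_a=\begin{pmatrix}I&s\,\delta_{a,\alpha}\,\xi\\ t\,\delta_{a,\beta}\,(\xi')^T&1\end{pmatrix}\begin{pmatrix}X_a&0\\0&\varphi_a\end{pmatrix}.$$
Put $U=u(X)$. In the product $u(Y)$ we move all the block diagonal factors to the right. Since $\varphi^p=1$, we get
$$u(Y)\equiv\begin{pmatrix}U+st\,B&s\,b_u\\ t\,c_uU&1+st\,d\end{pmatrix}\pmod{s^2,\ t^2}$$
for some matrix $B$ and some number $d$. So the coefficient of $st$ in $\det(u(Y)-I)$ is
$$d\det(U-I)-c_uU\adj(U-I)\,b_u .$$
We have $\det(U-I)=0$, $\adj(U-I)=(\omega-1)P_u$ and $UP_u=P_u$. Thus the coefficient is $(1-\omega)c_uP_ub_u$. The same calculation applies to $v$, and $\det(u(Y)-I)=\det(v(Y)-I)$ by Lemma \ref{GL}.
\end{proof}

\begin{corollary}\label{second}
We have $|S_u^a(\varphi)|=|S_v^a(\varphi)|$ for all $a$ and all $\varphi\in\Gamma$.
\end{corollary}

\begin{proof}
Choose $z\in S^1$ with $z^L\neq1$, and let every $X_a$ be $\diag(1,z)$. Then $X$ is admissible and $P_u=P_v=E_{11}$. Apply Lemma \ref{identity} with $\alpha=\beta=a$ and $\xi=\xi'=e_1$.
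\end{proof}

\subsection{Eigenlines away from the coordinate axes}
The following lemma is the only place where we use that $u$ is not exceptional.

\begin{lemma}\label{sequence}
Suppose $u$ is not exceptional, and let $\eta\in\Gamma$. Then $X^\eta$ is the limit of a sequence of admissible tuples for which $|(P_u)_{21}|=1/2$.
\end{lemma}

\begin{proof}
For $X\in U(2)^r$, write $U=u(X)$ and put $\phi(X)=\mathrm{Im}(U_{11}\overline{U_{22}})$. The diagonal entries of a unitary $2$ by $2$ matrix have the same absolute value, and $u(X^\eta)=I$. So near $X^\eta$ the equation $\phi=0$ is equivalent to $U_{11}=U_{22}$. Along the curve $X_a=\diag(e^{i\tau}\eta_a,1)$ we have $\phi=\sin L\tau$. Hence, near $X^\eta$, the equation $\phi=0$ defines a smooth real hypersurface $\Sigma\subset U(2)^r$ through $X^\eta$. It has real dimension $4r-1$.

Let $\mathcal S\subset M_2(\C)^r$ be the set where $u(X)$ is scalar. By assumption it is a finite union of locally closed complex submanifolds of dimension at most $4r-2$. Suppose a non-empty open subset of $\Sigma$ lies in $\mathcal S$. Then a smaller one lies in one of these submanifolds, whose tangent space therefore contains $T\Sigma+iT\Sigma$. But $U(2)^r$ is totally real in $M_2(\C)^r$, so $T\Sigma+iT\Sigma$ has complex dimension $4r-1$. This is a contradiction. Thus $X^\eta$ is a limit of points of $\Sigma\setminus\mathcal S$.

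At such a point we have $U=\lambda P+\lambda'(I-P)$, where $\lambda\neq\lambda'$ and $P$ is an orthogonal projection of rank one. The equation $U_{11}=U_{22}$ gives $P_{11}=P_{22}=1/2$, and so $|P_{21}|=1/2$. Along our sequence $\lambda$ tends to $1$. Multiplying every $X_a$ by the $L$-th root of $\lambda^{-1}$ close to $1$, we get admissible tuples with $P_u=P$ which still tend to $X^\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{fourth}}
Put $\eta=\theta_1\theta_2$, and take a sequence as in Lemma \ref{sequence}. Orthogonal projections form a compact set. After passing to a subsequence, $(P_u)_{21}$ and $(P_v)_{21}$ converge to numbers $\mu_u$ and $\mu_v$, with $|\mu_u|=1/2$. These numbers are chosen independently of $\varphi,\alpha,\beta$.

Take $\xi=e_1$ and $\xi'=e_2$ in \eqref{bc}. Along the sequence we have
$$b_u\longrightarrow S_u^\alpha(\eta\varphi^{-1})\,e_1,\qquad c_u\longrightarrow S_u^\beta(\varphi)\,e_2^T,$$
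and similarly for $v$. Define
$$T_u(\varphi,\alpha,\beta)=S_u^\alpha(\eta\varphi^{-1})S_u^\beta(\varphi),$$
and define $T_v$ in the same way. Passing to the limit in Lemma \ref{identity} gives $\mu_uT_u=\mu_vT_v$. We also have $|T_u|=|T_v|$ by Corollary \ref{second}.

If $T_u$ is identically zero, then so is $T_v$. Otherwise $|\mu_v|=|\mu_u|=1/2$. In both cases there is a constant $\gamma\in S^1$ with $T_v=\gamma T_u$. Since $\eta\theta_4=\theta_3^{-1}$, we have
$$\prod_{i=1}^4S_u^{a_i}(\theta_i)=T_u(\theta_2,a_1,a_2)\,\overline{T_u(\theta_4^{-1},a_3,a_4)}.$$
The same formula holds for $v$, and $\gamma$ cancels. \qed

\section{Reconstruction from fourth order correlations}\label{sec4}

In this section we show that the identities of Proposition \ref{fourth} determine the sets $C_a(u)$ up to a common translation. We write character groups additively, and $\langle x,c\rangle\in S^1$ is the value of the character $x$ at $c$.

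\begin{proposition}\label{reconstruct}
Let $\Lambda$ be a finitely generated abelian group with cyclic torsion subgroup. Let $C_1,\dots,C_r$ and $C_1',\dots,C_r'$ be finite subsets of $\Lambda$. For a character $x$ of $\Lambda$, put $S_a(x)=\sum_{c\in C_a}\langle x,c\rangle$, and define $S'_a(x)$ similarly. Suppose that
\begin{equation}\label{deck}
\prod_{i=1}^4S_{a_i}(y_i)=\prod_{i=1}^4S'_{a_i}(y_i)
\end{equation}
for all indices $a_i$ and all characters $y_i$ with $y_1+y_2+y_3+y_4=0$. Then there is $m\in\Lambda$ such that $C'_a=C_a+m$ for all $a$.
\end{proposition}

Taking all $y_i=0$ and all $a_i=a$ shows that $|C_a|=|C'_a|$. So we may assume that some $C_a$ is not empty.

\subsection{Reduction to finite cyclic groups}
Write $\Lambda=\Z^d\times\Z/g$. Choose $R$ so that all our sets lie in $[-R,R]^d\times\Z/g$, and choose distinct primes $q_1,\dots,q_d>6R$ which do not divide $g$. The quotient
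$$\overline\Lambda=\Z/q_1\times\dots\times\Z/q_d\times\Z/g$$
is cyclic, and the projection to $\overline\Lambda$ is injective on $[-3R,3R]^d\times\Z/g$. Characters of $\overline\Lambda$ are characters of $\Lambda$, so the images of our sets satisfy \eqref{deck}.

Suppose these images differ by a common translation. This translation is the image of $m=c'-c$ for some $c\in C_a$ and $c'\in C_a'$. For every index $b$, the sets $C_b'$ and $C_b+m$ lie in $[-3R,3R]^d\times\Z/g$ and have the same image, so they are equal. Thus it suffices to treat the case where $\Lambda$ is cyclic of finite order $N$. We assume this from now on, and we use $D$ to denote the character group of $\Lambda$.

\subsection{The group of phases}
Let $Z\subset D$ be the set of all $x$ with $S_a(x)\neq0$ for some $a$. Then $0\in Z$ and $Z=-Z$. Equation \eqref{deck} for the characters $(x,-x,0,0)$ gives
$$S_a(x)\overline{S_b(x)}=S'_a(x)\overline{S'_b(x)}\qquad\text{for all }a,b.$$
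So all $S_a'$ vanish outside $Z$, and there is a unique function $f:Z\to S^1$ with $S'_a(x)=f(x)S_a(x)$ for all $a$. We have $f(0)=1$ and $f(-x)=\overline{f(x)}$. Using \eqref{deck} again, we get
$$f(x)f(y)=f(z)f(w)\qquad\text{whenever }x,y,z,w\in Z\text{ and }x+y=z+w .$$

Let $B$ be the abelian group with generators $[x]$, $x\in Z$, and relations
$$[0]=0,\qquad [x]+[y]=[z]+[w]\quad\text{whenever }x+y=z+w .$$
Then $f$ defines a character of $B$. Let $\pi:B\to D$ be the homomorphism with $\pi([x])=x$, and put
$$\widetilde Z=\{[x]\mid x\in Z\},\qquad W=\widetilde Z+\widetilde Z=\widetilde Z-\widetilde Z .$$
We have $\widetilde Z\subset W$, and the relations say that $\pi$ is injective on $W$. We will show that $\pi$ is injective on $B$.

Let $H$ be the character group of $B$, which is a compact abelian Lie group. Define continuous functions on $H$ by
$$\iota_a(h)=\frac1N\sum_{x\in Z}S_a(x)\,\overline{\langle[x],h\rangle}.$$

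\begin{lemma}\label{finite}
The functions $\iota_a$ take values in $\{0,1\}$. The group $B$ is finite. The sets $\widetilde Z$ and $W$ are stable under multiplication by integers prime to $|B|$.
\end{lemma}

\begin{proof}
The indicator function of $C_a$ is its own square. So
$$\frac1N\sum_{x+y=z}S_a(x)S_a(y)=S_a(z)\qquad\text{for all }z\in D .$$
Since $\pi$ is injective on $W\supset\widetilde Z$, these equations give $\iota_a^2=\iota_a$ on $H$.

It follows that $\iota_a$ is invariant under the identity component $H^0$ of $H$. Hence $[x]$ is trivial on $H^0$ whenever $S_a(x)\neq0$. As $a$ varies these elements generate $B$, so $H^0$ is trivial and $B$ is finite. Finally, the $\iota_a$ are rational valued functions on the finite group $H$. By Galois conjugation, the support of the Fourier transform of each $\iota_a$ is stable under multiplication by integers prime to $|B|$. The union of these supports is $\widetilde Z$.
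\end{proof}

\subsection{The primary components}
For a prime $\ell$, we use $B_\ell$ to denote the $\ell$-primary component of $B$, and $x_\ell$ to denote the component of $x\in B$ in $B_\ell$.

\begin{lemma}\label{chain}
The subgroups of $B_\ell$ which are contained in $W$ are totally ordered by inclusion. In particular their sum is contained in $W$.
\end{lemma}

\begin{proof}
Their images are subgroups of a cyclic $\ell$-group, so the images are totally ordered. The map $\pi$ is injective on $W$.
\end{proof}

\begin{lemma}\label{twice}
For every prime $\ell$ we have $2B_\ell\subset W$.
\end{lemma}

\begin{proof}
Modulo a power of an odd prime, every residue is a sum of two units. Modulo a power of $2$, every even residue is a sum of two units. So every even integer is a sum of two units modulo $|B|$. By Lemma \ref{finite}, all even multiples of any $x\in\widetilde Z$ lie in $W$. Since $x_\ell$ is a multiple of $x$, the cyclic subgroup generated by $2x_\ell$ lies in $W$. These subgroups generate $2B_\ell$, and we apply Lemma \ref{chain}.
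\end{proof}

\begin{lemma}\label{two}
We have $B_2\subset W$.
\end{lemma}

\begin{proof}
Put $W_2=W\cap B_2$. We first show that $W_2$ generates $B_2$. Write $B=B_2\times B'$ and $H=H_2\times H'$, where $B'$ and $H'$ have odd order. Let $h\in H_2$ be annihilated by $W_2$. We have to show that $h=0$.

If two elements $(\chi,\psi)$ and $(\chi',\psi)$ of $\widetilde Z$ have the same component $\psi\in B'$, then $\chi-\chi'\in W_2$. So the number $\zeta_\psi=\overline{\langle\chi,h\rangle}$ depends only on $\psi$. It is a root of unity whose order is a power of $2$. We put $\zeta_\psi=1$ if $\psi$ is not a component of any element of $\widetilde Z$.

Fix an index $a$ and an element $k\in H_2$. Consider the functions $G(y)=\iota_a(k,y)$ and $G'(y)=\iota_a(k+h,y)$ on $H'$. Their Fourier transforms
$$\widehat G(\psi)=\sum_{y\in H'}G(y)\langle\psi,y\rangle,\qquad \widehat{G'}(\psi)=\sum_{y\in H'}G'(y)\langle\psi,y\rangle$$
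lie in the ring $\Z[e^{2\pi i/|B|}]$, and the definition of $\iota_a$ gives $\widehat{G'}(\psi)=\zeta_\psi\widehat G(\psi)$. Let $\mathfrak p$ be a prime ideal of this ring containing $2$. Then $\zeta_\psi\equiv1\pmod{\mathfrak p}$. By Fourier inversion,
$$|H'|\,\bigl(G'(y)-G(y)\bigr)=\sum_{\psi\in B'}(\zeta_\psi-1)\widehat G(\psi)\overline{\langle\psi,y\rangle}\in\mathfrak p\cap\Z=2\Z .$$
As $|H'|$ is odd and $G,G'$ take values in $\{0,1\}$, we get $G=G'$. So every $\iota_a$ is invariant under translation by $h$. Therefore $h$ is annihilated by $\widetilde Z$, and $h=0$.

Now let $y\in W_2$. The odd multiples of $y$ lie in $W$ by Lemma \ref{finite} and the Chinese remainder theorem. The even multiples lie in $W$ by Lemma \ref{twice}. So $B_2$ is generated by cyclic subgroups contained in $W$, and we apply Lemma \ref{chain}.
\end{proof}

\subsection{Proof of Proposition \ref{reconstruct}}
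For odd $\ell$ we have $B_\ell=2B_\ell$. So Lemmas \ref{twice} and \ref{two} show that every primary component of $B$ lies in $W$. Then $\pi$ is injective on every primary component, and hence on $B$. The character $f$ of $B$ therefore extends to $D$. This means that there is $m\in\Lambda$ with $f(x)=\langle x,m\rangle$ for all $x\in Z$. Thus $S_a'(x)=\langle x,m\rangle S_a(x)$ for all $x\in D$, and $C'_a=C_a+m$. \qed

\section{Proofs of Theorems \ref{main} and \ref{density}}

In this section we combine the results of Sections \ref{sec3} and \ref{sec4}, and estimate the number of exceptional words.

\subsection{Proof of Theorem \ref{main}}
It suffices to treat $n=3$. Let $v$ be $3$-equivalent to $u$. By Corollary \ref{positive} we may assume that $v$ is positive.

First suppose $u$ itself is not exceptional. By Propositions \ref{fourth} and \ref{reconstruct}, there is $m\in\Lambda$ with $C_a(v)=C_a(u)+m$ for all $a$. By Lemma \ref{read}(a), $v$ is a cyclic permutation of $u$.

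Now suppose $u=u_0^k$, where $u_0$ is not exceptional. Put $q=p(u_0)$. The sets $C_a(u)$ are invariant under translation by $q$, so $S_u^a(\theta)=0$ unless $\theta^q=1$. By Corollary \ref{second}, which makes no assumption about exceptional words, the same holds for $S_v^a$. Hence the sets $C_a(v)$ are invariant under $q$, and $v=v_0^k$ by Lemma \ref{read}(b).

For $X\in SL_3(\C)^r$ near $(I,\dots,I)$, the eigenvalues of $u_0(X)$ and $v_0(X)$ are near $1$, and their $k$-th powers agree with multiplicities by Lemma \ref{GL}. So $\tr u_0(X)=\tr v_0(X)$ on a non-empty open set, and therefore on all of $SL_3(\C)^r$. By the first case $v_0$ is conjugate to $u_0$. \qed

\medskip

As in \cite{LLM}, a Baire category argument gives a single representation.

\begin{corollary}
There is a representation $\rho:F\to SL_3(\C)$ with the following property. If $u$ is the image, under an automorphism of $F$, of a positive power of a non-exceptional positive word, and $v\in F$ is not conjugate to $u$, then $\tr\rho(u)\neq\tr\rho(v)$.
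\end{corollary}

\begin{proof}
Automorphisms of $F$ preserve $3$-equivalence. So by Theorem \ref{main} each such pair $(u,v)$ excludes a proper subvariety of the irreducible variety $SL_3(\C)^r$. There are countably many pairs.
\end{proof}

\subsection{Proof of Theorem \ref{density}}
Let $u$ be a uniformly random positive word of length $L$. Group its letters into $\lfloor L/2\rfloor$ consecutive pairs. We condition on the unordered content of each pair, and on the last letter if $L$ is odd. This fixes $p$, $g$, and the point of the lattice path at which each pair begins. Outside an event of exponentially small probability, at least $L/10$ pairs consist of two distinct letters. The orders within these pairs are independent and uniform.

Fix a $g$-th root of unity $\zeta$. Suppose a pair of distinct letters $x_a,x_b$ begins at the point $c$. Exchanging these letters changes $S_u^a$ by $\pm\theta^c(1-\theta_b)$. This function is not identically zero on $\Gamma_\zeta$, because $p$ is not a multiple of $\varepsilon_b$. So the restriction of $(S_u^1,\dots,S_u^r)$ to $\Gamma_\zeta$ is a fixed vector plus a sum of at least $L/10$ nonzero vectors with independent uniform signs. We apply a real linear functional which is nonzero on each of these vectors. The Littlewood--Offord inequality of Erd\H os \cite{Er} says that a sum of $k$ nonzero real numbers with independent uniform signs takes any given value with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}$. So the restriction vanishes with probability $O(L^{-1/2})$.

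By Lemma \ref{criterion}, we need to consider only one $\zeta$ for each divisor of $g$. Since $g$ divides $L$, there are $O(L^\epsilon)$ such divisors. \qed

\begin{rem}\label{order3}
Correlations of order three would not be enough in our argument. For $E\subset\Z/g$, let $u_E$ be the product of $g$ blocks, where the $k$-th block is $x_1x_2$ if $k\in E$ and $x_2x_1$ otherwise. On $\Gamma_\zeta$ with $\zeta\neq1$ we have
$$\bigl(S_{u_E}^1,S_{u_E}^2\bigr)=\Bigl(\sum_{k\in E}\zeta^k\Bigr)\,(1-\theta_2,\ \theta_1-1),$$
and on $\Gamma_1$ these functions depend only on $|E|$. So the third order correlations of $u_E$ depend only on those of $E$. There are subsets of cyclic groups which have the same third order correlations and are not translates of each other \cite{KK}.
\end{rem}

\begin{rem}\label{limit}
The word $(x_1x_2)^2(x_2x_1)^2$ is exceptional and is not a proper power. Indeed, both $(X_1X_2)^2$ and $(X_2X_1)^2$ are scalar on the hypersurface $\tr X_1X_2=0$. For an exceptional word, the real hypersurface $\Sigma$ in the proof of Lemma \ref{sequence} may lie inside $\mathcal S$, and then the proof gives no information at $\eta$. We do not know whether Theorem \ref{main} holds for all exceptional words.
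\end{rem}

\section{Words with inverses}

In this section we deduce Theorem \ref{six} from the positive case.

\begin{proof}[Proof of Theorem \ref{six}]
It suffices to treat $n=6$. Let $v$ be cyclically reduced and $6$-equivalent to $w$. By Lemma \ref{GL}, the traces of $v$ and $w$ agree on $GL_6(\C)^r$. The proof of Lemma \ref{double} shows that the trace of $w$ is not constant, so $v$ is not empty. By Lemma \ref{double} with $k=3$, the positive words $\widehat v$ and $\widehat w$ are $3$-equivalent in the free group of rank $2r$. By Theorem \ref{main} they are conjugate, so they are cyclic permutations of each other. Then so are $v$ and $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DK} D. Das and A. Kabiraj, \emph{Non-injectivity of the trace map for character varieties}, arXiv:2605.18649.

\bibitem{Er} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

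\bibitem{GM} F. A. Gr\"unbaum and C. C. Moore, \emph{The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets}, Acta Cryst. A 51 (1995), 310--323.

\bibitem{Ho} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972), 635--649.

\bibitem{KLSS} I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain, \emph{Translation equivalence in free groups}, Trans. Amer. Math. Soc. 359 (2007), 1527--1546.

\bibitem{KK} T. Keleti and M. N. Kolountzakis, \emph{On the determination of sets by their triple correlation in finite cyclic groups}, Online J. Anal. Comb. 1 (2006).

\bibitem{LLM} S. Lawton, L. Louder and D. B. McReynolds, \emph{Decision problems, complexity, traces, and representations}, Groups Geom. Dyn. 11 (2017), 165--188; arXiv:1312.1261.

\bibitem{Pe} L. Pebody, \emph{Reconstructing odd necklaces}, Combin. Probab. Comput. 16 (2007), 503--514.

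\bibitem{RS} A. J. Radcliffe and A. D. Scott, \emph{Reconstructing subsets of $\mathbb Z_n$}, J. Combin. Theory Ser. A 83 (1998), 169--187.

\end{thebibliography}

\end{document}
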